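\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pp}{\mathsf p}
\newcommand{\uu}{\mathsf u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\newcommand{\cvgd}{\stackrel{d}{\to}}
\DeclareMathOperator{\Var}{Var}

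\title{Gaussian fluctuations of the energy and entropy\\ of the log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gibbs-averaged energy and the entropy of the log-gamma polymer of length $n$ have non-degenerate Gaussian fluctuations of order $n^{1/2}$. The two fluctuations cancel in the free energy, and are asymptotically independent of its Tracy--Widom limit. This confirms, for this model, a prediction of Fisher and Huse from 1991. We also show that the specific heat converges to a positive constant, and that the thermal fluctuations of the energy obey a quenched central limit theorem.

The main step is a mixing estimate with rate $r^{-2/3+o(1)}$ for the weights seen from a stationary polymer. It is proved by resampling the disorder near the path without changing the partition function.
\end{abstract}

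\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A directed polymer is a random walk path reweighted by the disorder that it collects. In $1+1$ dimensions these models are expected to lie in the KPZ (Kardar--Parisi--Zhang) universality class. For a few exactly solvable ones this is now a theorem: the free energy of a polymer of length $n$ fluctuates on the scale $n^{1/3}$ and has a Tracy--Widom limit. See \cite{Com} for background.

The free energy is the sum of the mean energy and the entropy. Fisher and Huse \cite{FH} predicted that each of these terms is far more random than their sum. In this paper we prove their prediction for the log-gamma polymer and identify the limit laws.

\medskip
\noindent\textbf{The log-gamma polymer.}

Fix $\alpha>0$. To each site $(t,x)\in\Z^2$ with $t+x$ even, attach an independent weight $\omega(t,x)$ such that $e^{-\omega(t,x)}$ has the Gamma$(2\alpha)$ law. A \textbf{path} is a sequence $\pi$ with $|\pi_{t+1}-\pi_t|=1$. For even $n$ and a path from $(0,0)$ to $(n,0)$, set
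\[
H(\pi)=\sum_{0<t<n}\omega(t,\pi_t),\qquad Z_n=\sum_\pi e^{H(\pi)},\qquad Q_n(\pi)=e^{H(\pi)}/Z_n .
\]
This model was introduced by Sepp\"al\"ainen \cite{Sep}. Let $\psi$ be the digamma function and $\pp=-\psi(\alpha)$. By \cite{BCR,KQ,BCD},
\begin{equation}\label{E:TW}
\chi_n:=\frac{\log Z_n-\pp n}{(-\psi''(\alpha)n/2)^{1/3}}\cvgd\chi,
\end{equation}
where $\chi$ has the GUE Tracy--Widom law.

\medskip
\noindent\textbf{Energy and entropy.}

Write $\langle\cdot\rangle$ for a Gibbs average. The \textbf{mean energy} $U_n$ and the \textbf{entropy} $S_n$ are
\[
U_n=\langle H\rangle=\sum_\pi Q_n(\pi)H(\pi),\qquad S_n=-\sum_\pi Q_n(\pi)\log Q_n(\pi),
\]
so that $\log Z_n=U_n+S_n$. In the picture of \cite{FH}, the entropy is a sum of nearly independent contributions from small thermal excitations along the path. It should therefore vary by $n^{1/2}$ from sample to sample. The mismatch between $n^{1/2}$ and $n^{1/3}$ is the physical explanation for temperature chaos, see \cite{FH,SY}. A form of temperature chaos for the continuum polymer was recently proved by Ganguly, Ginsburg and Himwich \cite{GGH}.

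The exact formulas behind \eqref{E:TW} do not reach $U_n$. Indeed, $U_n$ is the derivative of $\log\sum_\pi e^{\beta H(\pi)}$ at $\beta=1$, and changing $\beta$ destroys the solvable structure. At zero temperature, laws of large numbers for sums along the optimal path were obtained by Martin, Sly and Zhang \cite{MSZ} for exponential last passage percolation, and by Bates \cite{Bat} for dense families of first passage models. Localization of the log-gamma polymer at a single time was described by Comets and Nguyen \cite{CN}. We know of no earlier limit law for the fluctuations of $U_n$ or $S_n$.

\subsection{Main results: disorder and thermal fluctuations}

Our first theorem describes the sample-to-sample fluctuations.

\begin{theorem}\label{T:main}
For every $\alpha>0$ there are $\uu\in\R$ and $\sigma>0$ such that, as $n\to\infty$ through even integers,
\[
\Big(\chi_n,\ \frac{U_n-\uu n}{\sqrt n},\ \frac{S_n-(\pp-\uu)n}{\sqrt n}\Big)\cvgd(\chi,\ \sigma\cN,\ -\sigma\cN),
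\]
where $\cN$ is a standard normal variable independent of $\chi$.
\end{theorem}

Our second theorem describes the fluctuations of $H$ within one sample.

\begin{theorem}\label{T:thermal}
For every $\alpha>0$ there is $\tau>0$ such that $n^{-1}\Var_{Q_n}(H)\to\tau^2$ in probability. Moreover, the law of $(H-U_n)/\sqrt n$ under $Q_n$ converges weakly, in probability, to the centred normal law of variance $\tau^2$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The quantity $n^{-1}\Var_{Q_n}(H)$ is the specific heat. Since $-\log Q_n(\pi)-S_n=U_n-H(\pi)$, Theorem \ref{T:thermal} is also a second order Shannon--McMillan theorem for $Q_n$.
\item The constants $\uu,\sigma,\tau$ are constructed as limits, and we have no closed form for them. We treat only the diagonal direction, whose reflection symmetry is used in Section \ref{S:valley}.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper and outline of the proof}

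Section \ref{S:prelim} collects preliminaries. In Section \ref{S:main} we prove both theorems, assuming two estimates that are established in Sections \ref{S:exchange} and \ref{S:valley}. The strict positivity of $\sigma$ and $\tau$ is shown in Section \ref{S:positive}.

Most of the work is done for a stationary polymer on a cylinder slightly wider than $n^{2/3}$. We condition on everything outside the time interval $(t-r,t+r)$, and show that the conditional mean of the weight collected at time $t$ is within $n^{o(1)}r^{-2/3}$ of a constant, in $L^2$. Any exponent above $1/2$ would allow a martingale approximation. The exponent $1/3$, which is the size of the local slope of the path, would not.

At time $t$ the path picks its position from the Gibbs measure of a random walk. We resample that walk in a window of width $w$ around the path, keeping the total Gibbs mass of the window fixed. There are two things to prove.
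\begin{itemize}
\item After the resampling, the conditional mean of the weight is constant up to $w^{-1}$. The terms of order $w^{-1/2}$ vanish.
\item The resampling extends to a change of the environment that is invisible outside $(t-r,t+r)$, except with probability about $w^2r^{-4/3}$. The exceptional event forces three random walks to stay ordered on both sides of the path.
\end{itemize}
Each dyadic scale $w$ then contributes $w^{-1}(w^2r^{-4/3})^{1/2}=r^{-2/3}$. We run the argument for several independent samples from the Gibbs measure at once, which separates the disorder fluctuations from the thermal ones.

\medskip
\noindent\textbf{On the techniques and related work.}

Dauvergne and Zhang \cite{DZ} exchange a piece of a random metric while preserving an evolved stationary profile, bound the failure event using three ordered Brownian motions, and remove stationary data by a Cameron--Martin shift. We use versions of these three devices in Sections \ref{S:exchange} and \ref{SS:transfer}. The dual weights come from the Burke property of \cite{Sep}, and the Markov chains in Section \ref{SS:fields} are those of \cite{GRSY}. Periodic stationary measures are studied in \cite{CGS}, and sharper relatives of Lemma \ref{L:coalesce} in \cite{RSS}. Telescoping conditional expectations over dyadic windows is familiar from the second order Boltzmann--Gibbs principle \cite{GJ}. The martingale approximation is of Maxwell--Woodroofe type \cite{MW}, and the variance lower bound uses an orthogonal family in the manner of \cite{NP}.

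\section{Preliminaries}\label{S:prelim}

Throughout, $n$ is large and even, $\ell=\log n$, and $K=K_n=\exp((\log\log n)^2)$. Thus $K=n^{o(1)}$, and $K$ exceeds every power of $\ell$. Let $L$ be the even integer nearest to $Kn^{2/3}$. Constants $C,c,\delta>0$ may change from line to line, and may depend on $\alpha$ and on fixed parameters called $\ep,B,k$. We omit integer parts, and coordinates always have the appropriate parity.

A quantity is \textbf{negligible} if it is $O(n^{-D})$ for every $D$. An event holds \textbf{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $X\prec Y$ if $|X|\le\ell^CY$ w.o.p. All such statements are uniform in the parameters that are not fixed, so we may intersect polynomially many of them. Every variable that we integrate has moments bounded by powers of $n$, so negligible events can be dropped from expectations. In particular, if $|X|\le a$ w.o.p.\ and $a\ge n^{-C}$, then any conditional expectation of $X$ is bounded by $2a$ w.o.p.

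Besides the \textbf{planar} environment above we use the \textbf{periodic} one, where $\omega(t,x+2L)=\omega(t,x)$ and the weights are otherwise independent. In either case $Z(s,y;t,z)$ is the sum of $\exp\sum_{s<u<t}\omega(u,\pi_u)$ over paths in the plane from $(s,y)$ to $(t,z)$. Switching two paths at a crossing shows that
\begin{equation}\label{E:cross}
Z(s,y;t,z')/Z(s,y;t,z)\ \text{ is nondecreasing in $y$ when } z<z'.
\end{equation}

For $|\lambda|<\alpha$ let $\varrho_\lambda(y)\propto e^{\lambda y}\cosh(y/2)^{-2\alpha}$ be a probability density, and let $\varrho=\varrho_0$. A \textbf{bridge} is a $2L$-periodic function on a row whose $L$ increments are i.i.d.\ $\varrho$, conditioned to sum to zero. We use the following standard facts.
\begin{enumerate}[label=(R\arabic*),nosep]
\item\label{R1} Any $3L/4$ increments of a bridge have joint density at most $C$ times the i.i.d.\ density. Also $|h(x)-h(y)|\prec|x-y|^{1/2}$ for a bridge $h$.
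\item\label{R2} A centred walk with steps $\varrho$ or $\varrho*\varrho$ stays below $a\ge0$ for $N$ steps with probability at most $C(1+a)N^{-1/2}$. Its position after $N$ steps has density at most $CN^{-1/2}$.
\item\label{R3} If $N\ge n^\ep$ and $|\lambda|\ell\sqrt N\le1$, then the law of $N$ steps of $\varrho_\lambda$ is at most $C$ times that of $N$ steps of $\varrho$, off a negligible event.
\end{enumerate}

\subsection{Stationary fields and their duals}\label{SS:fields}

A \textbf{forward field} is a function $h$ solving the first equation below. The second equation defines its \textbf{dual weights} $\check\omega$:
\begin{equation}\label{E:fields}
e^{h_t(x)}=e^{\omega(t,x)}\sum_\pm e^{h_{t-1}(x\pm1)},\qquad
e^{-h_{t-1}(x)}=e^{\check\omega(t-1,x)}\sum_\pm e^{-h_t(x\pm1)}.
\end{equation}

\begin{lemma}\label{L:burke}
In the periodic environment, let $h_s$ be a bridge independent of the later weights, and let $t>s$. Then $h_t$ is a bridge. The dual weights in rows $s,\dots,t-1$ form a periodic log-gamma environment, independent of the increments of $h_t$. The same holds in the plane with $\varrho$-walks in place of bridges.
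\end{lemma}

\begin{proof}
By induction we may take $t=s+1$. Modulo a common constant, the pair $(a,b)=(h_s,h_{s+1})$ has density proportional to
\[
\exp\Big(2\alpha\sum_xa(x)-2\alpha\sum_yb(y)-\sum_{|x-y|=1}e^{a(x)-b(y)}\Big),
\]
with sums over one period. This is invariant under $(a,b)\mapsto(-b,-a)$, which exchanges the two equations in \eqref{E:fields}. The planar statement follows by letting $L\to\infty$.
\end{proof}

The \textbf{backward chain} of $h$ steps from $(t,x)$ to $(t-1,x\pm1)$ with probability proportional to $e^{h_{t-1}(x\pm1)}$. Its transition kernel is
\begin{equation}\label{E:q}
q_{t,s}(x,y)=e^{h_s(y)}Z(s,y;t,x)e^{\omega(t,x)-h_t(x)}.
\end{equation}
The \textbf{dual path} from $(s,y)$ to row $t$ has law
\begin{equation}\label{E:dualpath}
\check Q_{s,y}(\pi)=e^{h_s(y)}\exp\Big(\sum_{s\le u<t}\check\omega(u,\pi_u)-h_t(\pi_t)\Big).
\end{equation}
By \eqref{E:fields}, it steps from $(u,z)$ to $(u+1,z\pm1)$ with probability proportional to $e^{-h_{u+1}(z\pm1)}$. The two chains are Siegmund duals.

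\begin{lemma}\label{L:siegmund}
For $s<t$ we have $q_{t,s+1}(x,(y,\infty))=\check Q_{s,y}(\pi_{t-1}<x)$.
\end{lemma}

\begin{proof}
The case $t=s+1$ is trivial. The backward chain steps right from $(u+1,x)$ with the same probability that the dual path steps left from $(u-1,x)$. This is the case $t=s+2$. The general case follows by induction from the Chapman--Kolmogorov equations.
\end{proof}

\subsection{Estimates on partition functions}

Apart from \eqref{E:TW}, we need three known results on the planar model.

\begin{theorem}\label{T:inputs}
\begin{enumerate}[label=(\alph*)]
\item (\cite[Section 3]{BSS}) There is a smooth, even, concave function $\Lambda$ with $\Lambda(0)=\pp$ and $\Lambda''(0)<0$ such that, for $|x|\le t/2$ and $1\le M\le t^{1/3}$,
\[
\P\big[|\log Z(0,0;t,x)-t\Lambda(x/t)|\ge Mt^{1/3}\big]\le Ce^{-cM}.
\]
\item (\cite{GRSY}, \cite{She}) For $|\lambda|<\alpha$ there is a forward field $h^\lambda$, the Busemann function, whose increments along any row are i.i.d.\ $\varrho_\lambda$ and independent of the later weights. For $\lambda>0$, the increments of $h^\lambda_0$ on $(-\infty,0]$ are independent of those of $h_0^{-\lambda}$ on $[0,\infty)$.
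\item (Exit point bound, \cite[Section 3]{BSS}, \cite{RSS}) There is $C_0$ such that the following holds for $C_0\le M\le r^{1/10}$, large $r$, and $\lambda=C_0Mr^{-1/3}$. With probability at least $1-Ce^{-cM}$, the backward chain of $h^\lambda$ satisfies $q_{0,-r}(z,(Mr^{2/3},\infty))\ge1/2$ for all $z\ge-Mr^{2/3}$.
\end{enumerate}
\end{theorem}

The next lemma is the usual random walk comparison, see \cite[Section 3.5]{BSS}.

\begin{lemma}\label{L:compare}
Let $n^\ep\le r\le n$, and let $M,\lambda$ be as in Theorem \ref{T:inputs}(c). In the planar environment there are two-sided walks $W^\pm$ with $W^\pm(0)=0$ whose halves, read outward from $0$, have i.i.d.\ $\varrho_{\pm\lambda}$ steps. The two halves of $W^-$ are independent. Off a negligible event and an event of probability $Ce^{-cM}$,
\[
W^-(z)-\ell^2\le\log\frac{Z(-r,y;0,z)}{Z(-r,y;0,0)}\le W^+(z)+\ell^2\qquad\text{for all }|y|,|z|\le Mr^{2/3}.
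\]
\end{lemma}

\begin{proof}
Let $D=Mr^{2/3}$, $|y|\le D$ and $-D\le z<z'\le D$. By \eqref{E:cross}, \eqref{E:q} and Theorem \ref{T:inputs}(c),
\[
\frac{Z(-r,y;0,z')}{Z(-r,y;0,z)}\le\frac{\sum_{y'>D}e^{h^\lambda_{-r}(y')}Z(-r,y';0,z')}{\sum_{y'>D}e^{h^\lambda_{-r}(y')}Z(-r,y';0,z)}\le2\,\frac{e^{h^\lambda_0(z')-\omega(0,z')}}{e^{h^\lambda_0(z)-\omega(0,z)}}.
\]
The mirror image gives a lower bound in terms of $h^{-\lambda}$. Normalize $h_0^{\pm\lambda}(0)=0$, and let $W^\pm$ equal $h_0^{\pm\lambda}$ on the right and $h_0^{\mp\lambda}$ on the left.
\end{proof}

Taking $M$ to be a power of $\ell$ and translating, we get the planar bound
\begin{equation}\label{E:modulus}
\log Z(-r,y;0,z)-\log Z(-r,y;0,z')\prec|z-z'|^{1/2}\qquad\text{for }|y|,|z|,|z'|\le r^{2/3}\ell^B.
\end{equation}
By time reversal, Lemma \ref{L:compare} and \eqref{E:modulus} also apply to the starting point.

\begin{lemma}\label{L:local}
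Let $n^\ep\le r\le n$. For each $B$ there is $C$ such that, in either environment, the following hold w.o.p.
\begin{enumerate}[label=(\alph*),nosep]
\item For all $D\ge r^{2/3}\ell^C$, the paths from $(0,0)$ to row $r$ with $\max|\pi_t|\ge D$ have total weight at most $\exp(\pp r-\ell^B\sqrt D)$.
\item For all $|x|\le r^{2/3}\ell^B$, we have $|\log Z(0,0;r,x)-\pp r|\le\ell^Cr^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0=r^{2/3}\ell^C$. Apply Theorem \ref{T:inputs}(a) with $M=\ell^2$ to $Z(0,0;t+2r,x)$ and to $Z(t,x;t+2r,x)$. By supermultiplicativity, in the plane we have w.o.p.
\[
\log Z(0,0;t,x)\le\pp t-cx^2/r+\ell^3r^{1/3}\qquad\text{for } t\le r,\ |x|\le D_0 .
\]
Cut a path each time it has moved by $D_0$ since the last cut. Each piece stays in a strip narrower than the period, so the last bound applies to the pieces in both environments. For large $C$, the paths with exactly $i\ge1$ cuts therefore have total weight at most
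\[
(2r)^{i+1}\exp\big(\pp r-icD_0^2/r+2(i+1)\ell^3r^{1/3}\big)\le\exp\big(\pp r-i\ell^{2C-1}r^{1/3}\big).
\]
A path as in (a) has at least $D/(2D_0)$ cuts, and (a) follows. In the plane, (b) is Theorem \ref{T:inputs}(a). By (a) with a larger $B$, almost all of this weight comes from paths that stay within one period. Using (a) once more gives (b) in the periodic case.
\end{proof}

\section{Limit laws: proof of Theorems \ref{T:main} and \ref{T:thermal}}\label{S:main}

\subsection{The stationary polymer and a mixing estimate}\label{SS:mixing}

We work on the cylinder $x\in\Z/2L\Z$ with the periodic environment. Let $h_0$ and $g_n$ be bridges vanishing at $0$, independent of each other and of $\omega$. Give a path $(\pi_0,\dots,\pi_n)$ with free endpoints the weight $\exp(h_0(\pi_0)+H(\pi)+g_n(\pi_n))$. Let $\cZ$ be the total weight and $\cQ$ the Gibbs measure. Fix $k\ge2$ and let $X^1,\dots,X^k$ be independent samples from $\cQ$, called \textbf{replicas}. For $s<s'$, define
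\[
\cG_{s,s'}=\sigma\big(h_0,\ g_n,\ \cZ,\ \text{the weights and replicas at times outside }(s,s')\big).
\]

Let $h$ be the forward field started from $h_0$. Let $g$ solve the time reversal of \eqref{E:fields} started from $g_n$; it has its own dual weights. Fix $t$. By Lemma \ref{L:burke}, the following are independent: the increments of $h_t$, the increments of $g_{t+1}$, the dual weights of $h$ before row $t$, and those of $g$ after row $t+1$. Given all of these, each replica chooses an edge from $(t,x)$ to $(t+1,y)$ with probability $e^{h_t(x)+g_{t+1}(y)}/\cZ$. It then follows the backward chain of $h$ into the past and the corresponding chain of $g$ into the future. Lemma \ref{L:burke} also shows that, up to translation, the joint law of the weights and replicas on a time interval depends only on its length.

Now shift space so that $X^1_t=0$. Label the edges between rows $t$ and $t+1$ by their midpoints $j\in\Z+\frac12$, and let $V_j=h_t(x)+g_{t+1}(y)$ for the edge from $x$ to $y$. The increment
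\[
\eta_z=V_{z+1/2}-V_{z-1/2}
\]
is an increment of $h_t$ for odd $z$, and of $g_{t+1}$ for even $z$. By translation invariance, the shifted increments and dual weights have density
\begin{equation}\label{E:palm}
L\,(e^{V_{-1/2}}+e^{V_{1/2}})/\cZ
\end{equation}
with respect to the unshifted ones. For even $w$ with $2\le w\le L/4$, the \textbf{window} $w$ is the set of edges with $|j|<w$. Set
\begin{equation}\label{E:data}
T_w=\sum_{|j|<w}e^{V_j},\qquad D_w=\Big(V_{-w-1/2}-\log T_w,\ \ V_{w+1/2}-\log T_w,\ \ \sum_{|z|\le w}(-1)^z\eta_z\Big).
\end{equation}
Up to the additive constants in $h$ and $g$, the data $D_w$ and $(\eta_z)_{|z|>w}$ determine $T_w$, $\cZ$, and the values of $h_t$ and $g_{t+1}$ at all sites with $|x|\ge w$.

Fix $2\le r\le\min(t,n-t)$. Let $\cS$ be generated by $\eta$, the edges used by the replicas, and the dual weights listed above that lie strictly between rows $t-r$ and $t+r$. Let $\cH_w\subset\cS$ be generated by
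\begin{itemize}[nosep]
\item the position $X^1_t$, the data $D_w$, and $(\eta_z)_{|z|>w}$;
\item the set of replicas whose edges lie outside the window $w$, and those edges;
\item the dual weights in $\cS$ other than $\check\omega(t-1,\pm1)$.
\end{itemize}
These $\sigma$-algebras decrease in $w$.

\begin{definition}
Let $m\ge2$ be even. A function $F$ of $(\eta_z)_{|z|\le m}$ is \textbf{admissible of range $m$} if $|F|\le1+|\eta_{-1}|+|\eta_1|$ and $F$ is invariant under the reflection $\eta_z\mapsto-\eta_{-z}$.
\end{definition}

Here are the two key estimates.

\begin{prop}\label{P:valley}
For each admissible $F$ there is a number $\uu(F)$, linear in $F$ and not depending on $n$, such that the following holds. Uniformly over $F$ of range $m$ and even $w$ with $m\le w\le L/4$, w.o.p.
\[
\big|\E[F(\eta)\mid\cH_w]-\uu(F)\big|\le n^{o(1)}m/w .
\]
\end{prop}

\begin{prop}\label{P:exchange}
Let $r\ge n^\ep$ and $2\le w\le r^{2/3}$. Suppose that $\xi$ is $\cS$-measurable with moments bounded by powers of $n$, that $\E[\xi\mid\cH_w]=0$, and that $|\xi|\le a$ w.o.p.\ for some number $a\ge1/n$. Then
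\[
\big\|\E[\xi\mid\cG_{t-r,t+r}]\big\|_2\prec a\,w\,r^{-2/3}.
\]
\end{prop}

By \eqref{E:fields}, the weight collected by the first replica is
\[
\omega(t,X^1_t)=-\log\sum_\pm\frac{e^{-\check\omega(t-1,\pm1)}}{1+e^{\mp\eta_{\pm1}}}.
\]
Its average $F^\omega$ over the two dual weights is a constant multiple of an admissible function of range $2$. We define $\uu=\uu(F^\omega)$.

\begin{corollary}\label{C:mixing}
For admissible $F$ of range $m\le L/4$,
\begin{align*}
\big\|\E[F(\eta)-\uu(F)\mid\cG_{t-r,t+r}]\big\|_2&\le n^{o(1)}m\,r^{-2/3},\\
\big\|\E[\omega(t,X^1_t)-\uu\mid\cG_{t-r,t+r}]\big\|_2&\le n^{o(1)}r^{-2/3}.
\end{align*}
\end{corollary}

\begin{proof}
Since $F\prec1$ and $\ep$ is arbitrary, we may assume $r\ge n^\ep$ and $r^{2/3}\ge m$. Let $w_i=2^im$, let $w_N$ be the last of these that is at most $r^{2/3}$, and put $F_i=\E[F\mid\cH_{w_i}]$ and $F_{-1}=F$. By Proposition \ref{P:valley}, $|F_{i-1}-F_i|\le n^{o(1)}m/w_i$ w.o.p. By Proposition \ref{P:exchange}, each of these $O(\ell)$ differences contributes at most $n^{o(1)}mr^{-2/3}$. The remainder $F_N-\uu(F)$ obeys the same bound. For the second claim, use $F=F^\omega$ and start instead from $F_{-1}=\omega(t,X^1_t)$.
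\end{proof}

We also need to know that the replicas are usually close together.

\begin{lemma}\label{L:twin}
The probability that $X^2$ uses an edge outside the window $w$ is $\prec w^{-1/2}$.
\end{lemma}

\begin{proof}
Let $w<j\le L$; negative $j$ are symmetric. By \eqref{E:palm}, up to a negligible error, the probability that $X^2$ uses edge $j$ is at most $L$ times the unshifted probability that $V_{1/2}$ and $V_j$ are both within $\ell^C$ of $\max V$. Keep only the constraints on $[-L/8,j+L/8]$ and apply \ref{R1}. By \ref{R2}, each of the two outer arcs costs $\ell^CL^{-1/2}$. The first and last thirds of $[0,j]$ each cost $\ell^Cj^{-1/2}$, and matching the two heights across the middle third costs the same. The result is $\prec j^{-3/2}$. Now sum over $j$.
\end{proof}

\subsection{The central limit theorem on the cylinder}

For an integer interval $I$, write $Y^i_I=\sum_{t\in I}(\omega(t,X^i_t)-\uu)$. Fix $(c_1,\dots,c_k)\in\R^k$ and let $Y_I=\sum_ic_iY^i_I$. We use the filtration $\cF_s=\cG_{s,n}$. Note that $\cF_0$ already contains $h_0$, $g_n$ and $\cZ$.

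\begin{prop}\label{P:clt}
There are $\sigma,\tau\ge0$, depending only on $\alpha$, such that the following holds with $v=\sigma^2(\sum c_i)^2+\tau^2\sum c_i^2$. Let $J=J_n\subset[1,n-n/K]$ be an interval, and let $E_n\in\cF_0$ satisfy $\P[E_n]\ge n^{-o(1)}$. Then
\[
\E[Y_J^2\mid E_n]=v|J|+O(n^{1-\delta}).
\]
If $|J|/n\to1$, then given $E_n$ the variable $Y_J/\sqrt n$ converges in law to $\sqrt v\,\cN$.
\end{prop}

The next lemma gives a law of large numbers for the quadratic variation.

\begin{lemma}\label{L:square}
There are numbers $v_{ii'}(m)$, depending only on $m$ and on whether $i=i'$, with the following property. Let $m\in[n^{1/100},n^{1/50}]$ be a power of $2$, and let $I=(t-m,t]$ with $\sqrt n\le t\le n-\sqrt n$. If $G$ is a function of the weights and replicas at times at least $t+\sqrt n$, then
\[
\big|\E[(Y^i_IY^{i'}_I-mv_{ii'}(m))\,G]\big|\le n^{o(1)}m^{-2}\|G\|_\infty .
\]
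\end{lemma}

\begin{proof}
We treat $(i,i')=(1,2)$. The case $i=i'$ is the same without the second replica. Since $Y^i_I\prec m$, we may truncate the product at $\pm m^3$. Given $\eta$ and the edges used at time $t$, the product is independent of $G$, so we may replace it by its conditional mean.

Let $w=m^{10}$ and let $j$ be the edge used by $X^2$. When $|j|<w$, this conditional mean is a function $F(\eta,j)$ that involves only $(\eta_z)_{|z|\le2w}$ and does not depend on $n$. Put
\[
\tilde F(\eta)=\sum_{|j|<w}F(\eta,j)e^{V_j}/T_w,\qquad mv_{12}(m)=\uu(\tilde F).
\]
Here $m^{-3}\tilde F$ is admissible of range $2w$. By Lemma \ref{L:twin}, the event $|j|>w$ contributes $\prec m^3w^{-1/2}=m^{-2}$. Apply Proposition \ref{P:exchange} to $(F-\tilde F)\mathbf 1(|j|<w)$ and Corollary \ref{C:mixing} to $\tilde F$, with $r=\sqrt n$. Both errors are at most $n^{o(1)}m^{13}n^{-1/3}\le m^{-2}$.
\end{proof}

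\begin{proof}[Proof of Proposition \ref{P:clt}]
For $I=(s,t]\subset[1,n-n/K]$, put $R_I=\E[Y_I\mid\cF_s]$. For $u\in I$ we have $\min(u-s,n-u)\ge(u-s)/K$. Summing Corollary \ref{C:mixing} over $u$ gives
\[
\|R_I\|_2\le n^{o(1)}|I|^{1/3}.
\]
Partition $J$ into nested blocks whose lengths are powers of $2$, cut off at the right end of $J$. If a block $I$ has halves $I',I''$, then $R_{I'}+R_{I''}-R_I$ is determined at the end of $I$ and has mean zero given the past of $I$. These terms are thus orthogonal within each scale. Telescoping over the scales above a power of two $m\le|J|$ gives
\begin{equation}\label{E:remainder}
\Big\|\sum_{|I|=m}R_I\Big\|_2\le n^{o(1)}|J|^{1/2}m^{-1/6}.
\end{equation}
The variables $\Delta_I=Y_I-R_I$ with $|I|=m$ are martingale differences. Taking $m=1$ shows that $\|Y_J\|_2\le n^{o(1)}|J|^{1/2}$ for every such $J$.

Next we identify the variance. Let $v(m)=\sum c_ic_{i'}v_{ii'}(m)$. Take $n=m^{60}$ and two adjacent intervals $I',I''$ of length $m$ near time $n/2$. Lemma \ref{L:square} with $G=1$ gives
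\[
m\,(v(2m)-v(m))=\E[Y_{I'}R_{I''}]+o(1)=O(m^{5/6+o(1)}).
\]
Hence $v(m)=v+O(m^{-1/7})$ for some $v$. As the $c_i$ are arbitrary, we may define $\sigma^2=\lim v_{12}(m)$ and $\sigma^2+\tau^2=\lim v_{11}(m)$, and then $v$ has the stated form. Both $\sigma^2$ and $\tau^2$ are nonnegative, since $\E Y^1_IY^2_I=\E\langle Y^1_I\rangle^2\in[0,\E(Y^1_I)^2]$.

Return to general $n$, and take $m$ to be a power of $2$ of order $n^{1/60}$. The incomplete last block contributes $\prec m$ to $Y_J$ and may be dropped. Expand the square of $\sum_{|I|=m}(Y_I^2-mv(m))$, in which each term is $\prec m^2$. Lemma \ref{L:square} applies to all but $O(n^{3/2}m^{-2})$ pairs of blocks, so the second moment is at most $n^{o(1)}(n^2m^{-2}+n^{3/2}m^2)$. Also $\E|\Delta_I^2-Y_I^2|\le n^{o(1)}m^{5/6}$. Therefore
\begin{equation}\label{E:QV}
\E\Big|\sum_{|I|=m}\Delta_I^2-v|J|\Big|=O(n^{1-\delta}).
\end{equation}

Conditioning on $E_n\in\cF_0$ preserves the martingale property, and costs only a factor $n^{o(1)}$ in \eqref{E:remainder} and \eqref{E:QV}. The second moment formula follows. Since $\max|\Delta_I|\prec m$, the martingale central limit theorem \cite[Theorem 3.2]{HH} gives the last claim.
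\end{proof}

\subsection{Passing to fixed endpoints}\label{SS:transfer}

We first record that, in the plane, the polymer forgets small changes of its endpoints.

\begin{lemma}\label{L:coalesce}
Work in the planar environment.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $n^\ep\le s\le n/2$, $|a|\le s^{2/3}$ and $|b|\le n^{2/3}$. Then w.o.p.\ the polymer from $(0,a)$ to $(n,b)$ gives negligible mass to $\{|\pi_s|>s^{2/3}\ell^C\}$.
\item Let $n^\ep\le r<n$ and $1\le d\le r^{2/3}$. Off an event of probability $\prec d^{1/2}r^{-1/3}$, there is a function $f_r$ such that
\[
Z(-r,y;0,x)=(1+O(n^{-10}))\,f_r(y)\,e^{h^0_0(x)-\omega(0,x)}\qquad\text{for all }|x|\le d,\ |y|<r^{2/3}\ell^B.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Lemma \ref{L:local} with $r=n$ confines the path to $|x|\le n^{2/3}\ell^{C}$. In that range \eqref{E:modulus} bounds the gain in $\log Z(s,x;n,b)$ from moving $x$ away from $a$ by $\ell^{C}|x-a|^{1/2}$. By Lemma \ref{L:local} with $r=s$ and large $B$, the loss in $\log Z(0,a;s,x)$ is much larger once $|x|$ exceeds $s^{2/3}$ times a suitable power of $\ell$.

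For (b), use the field $h^0$, and let $D=r^{2/3}\ell^B$ and $-d\le x<x'\le d$. By \eqref{E:cross} and Lemma \ref{L:siegmund}, for $|y|<D$,
\begin{equation}\label{E:ratio}
\frac{q_{0,-r}(x',y)}{q_{0,-r}(x,y)}\le\frac{q_{0,-r}(x',(D,\infty))}{q_{0,-r}(x,(D,\infty))}\le1+\frac{\check Q_{-r-1,D}(|\pi_0|\le d)}{\check Q_{-r-1,D}(\pi_0<-d)}.
\end{equation}
Let $\check Z$ denote partition functions of the dual weights. The endpoint $\pi_0$ has law proportional to $e^{\Xi(z)}$, where $\Xi(z)=\log\check Z(-r-1,D;0,z)-h^0_0(z)$. The increments of these two terms are independent by Lemma \ref{L:burke}. By \eqref{E:modulus}, the oscillation of $\Xi$ on $[-d,d]$ is $\prec\sqrt d$.

By Lemma \ref{L:compare}, $\Xi-\Xi(0)+\ell^2$ dominates a random walk to the left of $0$. By \ref{R3} we may ignore its drift for $r^{2/3}\ell^{-C}$ steps. By \ref{R2}, for any fixed $C'$, this walk exceeds $\ell^{C'}\sqrt d$ except with probability $\prec d^{1/2}r^{-1/3}$. When it does and $C'$ is large, the right side of \eqref{E:ratio} is at most $1+n^{-10}$. The mirror argument bounds the reciprocal of the left side. Now use \eqref{E:q}.
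\end{proof}

We now condition the boundary data to have a sharp peak at $0$. Set
\[
d=n^{2/3}/K,\qquad A=\ell^{1/10},\qquad \rho(x)=\max(|x|,d)^{1/2},\qquad\phi(x)=-3A(\rho(x)-\sqrt d),
\]
and let $E$ be the event that $|h_0-\phi|\le A\rho$ and $|g_n-\phi|\le A\rho$ on $[-L,L]$. Couple the planar and periodic environments so that they agree for $-L\le x<L$. Conditioning on $E$ does not change their law.

\begin{lemma}\label{L:pin}
We have $\P[E]\ge n^{-o(1)}$. Given $E$, the following hold with probability at least $1-K^{-1/7}$. First, $|\log\cZ-\log Z_n|\le5A\sqrt d=o(n^{1/3})$. Second, under $\cQ$ and $Q_n$, the laws of the weights collected during $[n/K,n-n/K]$ are within total variation distance $n^{-9}$.
\end{lemma}

\begin{proof}
The symmetric event $E_0=\{|h_0|\le A\rho\}$ has probability at least $1/2$. This follows from \ref{R1} and Kolmogorov's inequality on each of the $O(\log K)$ dyadic scales between $d$ and $L$. The increments $s_i$ of $\phi$ sum to zero and satisfy $\sum s_i^2\le CA^2\log K=o(\ell)$. Since $(\log\varrho)''$ is bounded, $\varrho(y+s)\varrho(y-s)\ge e^{-Cs^2}\varrho(y)^2$. By symmetry and the AM--GM inequality,
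\[
\P[E_0+\phi]=\tfrac12\big(\P[E_0+\phi]+\P[E_0-\phi]\big)\ge e^{-C\sum s_i^2}\,\P[E_0].
\]
This proves the first claim.

Let $Z^\circ(a,b)$ be the partition function on the cylinder from $(0,a)$ to $(n,b)$. We claim that with probability at least $1-K^{-1}$,
\begin{equation}\label{E:envelope}
\log Z^\circ(a,b)\le\log Z_n+A\rho(a)+A\rho(b)\qquad\text{for all }|a|,|b|\le L.
\end{equation}
Suppose first that $|a|,|b|\le n^{2/3}$. By Lemma \ref{L:local}, $Z^\circ(a,b)$ equals the planar $Z(0,a;n,b)$ up to a negligible relative error, and the two Gibbs measures agree up to a negligible error. Apply Lemma \ref{L:compare} with $M=\sqrt A$ in each variable. The drift of $W^+$ at $x$ is at most $C\sqrt{A|x|}$, and its centred part is below $A\rho/2$ except with probability $Ce^{-cA}\log K$. This gives \eqref{E:envelope} in this range.

For the other pairs it suffices to show that $\log Z_n\ge\pp n-An^{1/3}/2$ and that $\log Z^\circ\le\pp n+An^{1/3}/2$ everywhere. The first bound is Theorem \ref{T:inputs}(a). For the second, Lemma \ref{L:local} lets us discard paths that move by more than $n^{2/3}\ell^C$. If $a$ is restricted to one of $O(K)$ intervals of length $n^{2/3}$, the remaining paths see independent weights, so we may bound them by a planar model. There we apply Theorem \ref{T:inputs}(a) on a grid of mesh $d$, and \eqref{E:modulus} between grid points. The total failure probability is at most $K^Ce^{-c\sqrt A}$ plus a negligible term, which proves \eqref{E:envelope}.

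On $E$ and \eqref{E:envelope}, the paths with endpoints $a,b$ have total weight at most
\[
Z_n\exp\big(6A\sqrt d-A\rho(a)-A\rho(b)\big),
\]
while those with $a=b=0$ have weight at least $Z_n/2$. This gives the bound on $\log\cZ$. It also shows that $|a|,|b|\le36d$ up to negligible $\cQ$-mass.

Let $s=n/K$. For such $a,b$, the law of the planar polymer on $[s,n-s]$ depends on $a,b$ only through $Z(0,a;s,\pi_s)Z(n-s,\pi_{n-s};n,b)$. By Lemma \ref{L:coalesce} and its time reversal, this dependence cancels on normalizing, up to $O(n^{-10})$ in total variation. The failure probability is $\prec d^{1/2}s^{-1/3}=K^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:thermal}]
We prove the theorems with $\sigma,\tau$ from Proposition \ref{P:clt}, leaving their positivity to Section \ref{S:positive}. Let $m_0=n$, and let $m_{i+1}$ be the even integer nearest to $m_iK_{m_i}^{-1/3}$. Then $m_{i+2}\ge m_i/K_{m_i}$.

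We begin with the bulk $J=(m_2,n-m_2)$, and work on the cylinder given $E$. Define $\chi_n'$ as in \eqref{E:TW} with $\cZ$ in place of $Z_n$. By Lemma \ref{L:pin}, $\chi_n'-\chi_n\to0$ in probability. Apply Proposition \ref{P:clt} with $E_n=E\cap\{\chi'_n\le a\}$ for each $a\in\R$. For every $k$ we obtain
\[
\big(\chi_n',\ n^{-1/2}Y^1_J,\dots,n^{-1/2}Y^k_J\big)\cvgd\big(\chi,\ \sigma\cN+\tau\cN_1,\dots,\sigma\cN+\tau\cN_k\big),
\]
where $\cN,\cN_1,\dots,\cN_k$ are standard normal, and independent of each other and of $\chi$. Let $\mu_n$ be the law of $n^{-1/2}Y^1_J$ under $\cQ$. The last display identifies the joint moments of its integrals against bounded continuous functions. So, jointly with $\chi_n'$, the random measure $\mu_n$ converges in law to the normal law with mean $\sigma\cN$ and variance $\tau^2$.

Moreover $n^{-1}\E[(Y^1_J)^2\mid E]\to\sigma^2+\tau^2$, so $n^{-1}(Y^1_J)^2$ is uniformly integrable. Hence the first two moments of $\mu_n$ converge jointly with $\mu_n$. By Lemma \ref{L:pin} and the bound $Y^1_J\prec n$, all these conclusions hold with $Q_n$ in place of $\cQ$.

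It remains to show that the two ends have $Q_n$-second moment $o(n)$ in probability. By symmetry we consider $(0,m_2]$. For $i\ge1$ with $m_i\ge n^{1/3}$, let $J_i=(m_{i+2},m_{i+1}]$. The times not covered by these intervals contribute $\prec n^{1/3}$ to the centred energy.

Let $s=m_{i+1}$. By Lemma \ref{L:coalesce}(a), both $Q_n$ and $Q_{m_i}$ essentially confine $\pi_s$ to $|x|\le s^{2/3}\ell^C$. By the time reversal of Lemma \ref{L:coalesce}(b), the functions $Z(s,\cdot\,;n,0)$ and $Z(s,\cdot\,;m_i,0)$ are proportional there up to a factor $1+O(n^{-10})$, except with probability $\prec K_{m_i}^{-1/9}$. So $Q_n$ and $Q_{m_i}$ agree on $[0,s]$ up to $O(n^{-10})$. Now apply Lemma \ref{L:pin} and Proposition \ref{P:clt} with $m_i$ in place of $n$. Off an event of probability $\prec K_{m_i}^{-1/9}$, the $Q_n$-second moment of $Y^1_{J_i}$ is bounded by a variable of mean at most $Cm_i$.

There are at most $\ell$ values of $i$, so the exceptional events have total probability $o(1)$. Since $\sum_{i\ge1}\sqrt{m_i}=o(\sqrt n)$, Minkowski's inequality shows that the ends do not contribute. This proves the claims about $U_n$ and $H$. The claim about $S_n=\log Z_n-U_n$ follows from \eqref{E:TW}.
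\end{proof}

\section{Exchanging a window: proof of Proposition \ref{P:exchange}}\label{S:exchange}

We keep the coordinates in which $X^1_t=0$. Let $s=t-r+1$, and let
\[
\mm(y)=\check Q_{s,y}\big(\pi_t\in[-w,w]+2L\Z\big).
\]
A change of $h_t$ inside the window reaches row $s$ only through the dual paths counted by $\mm$. The replica sits near a maximum of $h_t$ plus one independent walk, whereas a dual path ends near a minimum of $h_t$ minus another. These two rarely happen at the same place.

\begin{lemma}\label{L:branch}
We have $\P[\max_y\mm(y)>n^{-10}]\prec w^2r^{-4/3}$. The same bound holds for the dual paths of $g$ from row $t+r-1$ to row $t+1$.
\end{lemma}

\begin{proof}
We treat $h$; the proof for $g$ is the same with the two fields exchanged. By \eqref{E:palm}, it suffices to show that under the unshifted law
\begin{equation}\label{E:goal}
\P\big[\max_y\mm(y)>n^{-10},\ \ \max_jV_j\le V_{1/2}+\ell^C\big]\prec w^2r^{-4/3}/L .
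\end{equation}
Under this law the increments of $h_t$, those of $g_{t+1}$, and the dual weights are independent.

By Lemma \ref{L:local} and \ref{R1}, w.o.p.\ each dual path moves by at most $r^{2/3}\ell^C$, up to negligible mass. So we may assume $|y|\le2r^{2/3}\ell^C$ and ignore the other copies of the window. For such $y$ and $|z|\le r^{2/3}$, the same lemma shows that $\check Z(s,y;t,z)$ is within a factor $2$ of its value in a planar environment that agrees with $\check\omega$ on one period. Thus Lemma \ref{L:compare}, with $M$ a power of $\ell$, and \eqref{E:modulus} apply to it.

If $\mm(y)>n^{-10}$, then the function $\log\check Z(s,y;t,\cdot)-h_t$ comes within $C\ell$ of its maximum inside $[-w,w]$. Its oscillation on $[-w,w]$ is $\prec\sqrt w$. Hence, whichever $y$ is responsible,
\[
W^-(z)-\ell^C\sqrt w\le h_t(z)-h_t(0)\qquad\text{for }|z|\le r^{2/3}.
\]
The constraint on $V$ in \eqref{E:goal} gives, for $\pm z\ge0$,
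\[
h_t(z)-h_t(0)\le-\big(g_{t+1}(z\pm1)-g_{t+1}(\pm1)\big)+\ell^C .
\]
Keep only the constraints within distance $L/4$ of the origin, so that by \ref{R1} we may replace the bridges by walks. Choose $R=r^{2/3}\ell^{-C}$ so that by \ref{R3} we may remove the drift of $W^-$ on $[-R,R]$. The two sides of the origin are now independent, because the halves of $W^-$ are.

On each side, three independent $\varrho$-walks with initial gaps $a_1=\ell^C\sqrt w$ and $a_2=\ell^C$ stay ordered for $R/2$ steps. The Koml\'os--Major--Tusn\'ady coupling \cite{KMT} replaces them by Brownian motions, at the price of a larger $C$. By the Karlin--McGregor formula, the probability is at most
\[
Ca_1a_2(a_1+a_2)R^{-3/2}\prec wR^{-3/2}.
\]
At distance $R$ we have $V-V_{1/2}\prec\sqrt R$. By \ref{R2}, keeping $V$ below $V_{1/2}+\ell^C$ from there to distance $L/4$ costs a further $\ell^C\sqrt{R/L}$. The product over the two sides is $\prec w^2R^{-2}L^{-1}$, which is \eqref{E:goal}.
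\end{proof}

\begin{proof}[Proof of Proposition \ref{P:exchange}]
Let $\Sigma$ be the variables generating $\cS$, and let $O$ be those generating $\cG_{t-r,t+r}$. Let $\Sigma'$ be a conditionally independent copy of $\Sigma$ given $\cH_w$. We choose the additive constants so that the two copies of $h_t$ and $g_{t+1}$ agree at all $|x|\ge w$. They then have the same $\cZ$.

Call $(\Sigma,\Sigma')$ \emph{good} if the events of Lemma \ref{L:branch} fail for both fields in both copies. We claim that for a good pair, the conditional laws of $O$ given $\Sigma$ and given $\Sigma'$ are within total variation distance $n^{-8}$. The past and future are conditionally independent, so it suffices to couple the past.

A dual path ending outside $[-w,w]+2L\Z$ has the same unnormalized weight in \eqref{E:dualpath} for both copies. Indeed, it avoids the two resampled dual weights and ends where $h_t=h_t'$. Therefore
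\[
e^{-h_s(y)}(1-\mm(y))=e^{-h'_s(y)}(1-\mm'(y)),\qquad d_{\mathrm{TV}}(\check Q_{s,y},\check Q'_{s,y})\le\mm(y)+\mm'(y).
\]
In particular $\|h_s-h_s'\|_\infty\le Cn^{-10}$.

Let $x,x'$ be the positions of a replica at time $t$ in the two copies. Either $x=x'$, or both lie in $[-w,w]$. In the second case, a dual path that passes between them at time $t-1$ ends in $[-w,w]$. In both cases Lemma \ref{L:siegmund} gives
\[
\big|q_{t,s+1}(x,(y,\infty))-q'_{t,s+1}(x',(y,\infty))\big|\le3n^{-10}\qquad\text{for all }y.
\]
These laws are supported on $O(n)$ sites. So we can make all replicas agree at time $s+1$, and then at time $s$, except with probability $O(n^{-9})$.

The dual weights in row $s-1$ are independent of everything used so far. By \eqref{E:fields}, the two conditional laws of $h_{s-1}$ are product measures that differ by a shift of $O(n^{-10})$ in each of $L$ coordinates. So we can make $h_{s-1}=h'_{s-1}$ except with probability $O(n^{-9})$. From there we run the two copies identically. They then have the same weights and replicas at all times up to $s-1=t-r$, and the same $h_0$. This proves the claim.

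Let $O,O'$ be coupled in this way, so that given $(\Sigma,\Sigma')$ the law of $O$ depends only on $\Sigma$ and that of $O'$ only on $\Sigma'$. By Lemma \ref{L:branch}, $\P[O\ne O']\prec w^2r^{-4/3}$. Let $G$ be any function with $\|G(O)\|_2\le1$. Since $\E[\xi(\Sigma)\mid\Sigma']=0$, we have $\E[\xi G(O')]=0$. Hence
\[
\E[\xi G(O)]=\E\big[\xi\,(G(O)-G(O'))\,\mathbf 1(O\ne O')\big]\le2\,\|\xi\mathbf 1(O\neq O')\|_2\prec a\,w\,r^{-2/3}.\qedhere
\]
\end{proof}

\section{Second order local equilibrium: proof of Proposition \ref{P:valley}}\label{S:valley}

This section concerns a single random walk. Let $\eta_z$ be i.i.d.\ $\varrho$, with variance $\varsigma^2$. Let $V$ be their partial sums with $V_{1/2}=0$, and define $T_w,D_w$ by \eqref{E:data}. Let $\nu_w$ be the law of $(\eta_z)_{|z|\le w}$ reweighted by $(e^{V_{-1/2}}+e^{V_{1/2}})/T_w$ and normalized. By stationarity and Donsker's theorem, the normalizing constant is at least
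\begin{equation}\label{E:norm}
\frac1w\,\E\bigg[\frac{\sum_{0<j<w}e^{V_j}}{\sum_{-w<j<2w}e^{V_j}}\bigg]\ge\frac cw .
\end{equation}
For $w\le w'\le n^2$, it follows that an event which is negligible for the i.i.d.\ law or for $\nu_w$ is negligible for $\nu_{w'}$. Also, under $\nu_w$ we have $V\le\ell^C$ throughout the window, w.o.p.

Fix an admissible $F$ of range $m$. For $w\ge m$, put
\[
\varphi_w(D_w)=\E_{\nu_w}[F\mid D_w],\qquad c_w=\E_{\nu_w}F .
\]
Say that $F$ is \textbf{$\theta$-flat at scale $w$} if $|\varphi_w(D_w)-c_w|\le\theta$ w.o.p.\ under $\nu_w$. We will show that flatness improves linearly with the scale.

Let $j<J$ be even, and let $D_j=(y_-,y_+,a)$. Outside the window $j$, the process $\Phi=V-\log T_j$ is a pair of walks started from $y_-$ and $y_+$. With $G=\sum_{j<|i|<J}e^{\Phi_i}$ we have $T_J=(1+G)T_j$ and
\[
D_J=\Big(\Phi_{-J-1/2}-\log(1+G),\ \ \Phi_{J+1/2}-\log(1+G),\ \ a+\sum_{j<|z|\le J}(-1)^z\eta_z\Big).
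\]
Let $\kappa(D_j,\cdot)$ be the density of this vector under the i.i.d.\ law weighted by $(1+G)^{-1}$. Then
\begin{equation}\label{E:recursion}
\varphi_J(D')=\frac{\E_{\nu_j}[\varphi_j(D_j)\,\kappa(D_j,D')]}{\E_{\nu_j}[\kappa(D_j,D')]}.
\end{equation}

Call data $(y_-,y_+,a)$ at scale $w$ \textbf{regular} if $|y_\pm|,|a|\le\ell^3\sqrt w$ and $y_\pm\le\ell^3$. This holds w.o.p.\ under $\nu_w$. With $j$ fixed, put $b=j^{1/4}$, and call data \textbf{deep} if $y_\pm\le-b$.

\begin{lemma}\label{L:kernel}
Let $j\ge n^\ep$ and $j\ell^{20}\le J\le\min(j^{9/8},n^2)$, and put $N=J-j$. Let $D=(y_-,y_+,a)$ be regular at scale $j$, and let $D'=(y'_-,y'_+,a')$ be regular and deep at scale $J$. Then
\[
\kappa(D,D')=\Gamma(D')\Big[y_-y_+\Big(1+\frac{aa'}{2\varsigma^2N}\Big)+O\big(\ell^Cj^2/J\big)\Big],
\]
where $\Gamma(D')>0$ does not depend on $D$.
\end{lemma}

\begin{proof}
Let $\gamma_N$ be the centred normal density of variance $\varsigma^2N$. The heat kernel killed at $0$ is
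\[
k_N(y,y')=2\gamma_N(y')\,e^{-y^2/(2\varsigma^2N)}\sinh\big(yy'/(\varsigma^2N)\big)\qquad\text{for }y,y'<0,
\]
and is $0$ otherwise. We claim that, for $\beta$ a suitable power of $\ell$, $\kappa(D,D')$ lies between two quantities of the form
\begin{equation}\label{E:brownian}
\big(1+O(\ell^Cj^{-1/8})\big)\,\gamma_{2N}(a'-a)\prod_{\iota\in\{-,+\}}k_N(y_\iota-\beta',y'_\iota-\beta')+O(e^{-\ell^8}),\qquad\beta'=\pm\beta .
\end{equation}

Split each side into a first stretch of $N-b$ steps and a last stretch of $b$ steps. On the first stretch, couple the sums of the odd and of the even increments with Brownian motions \cite{KMT}. The error is at most $\ell^C$ off an event of probability $e^{-\ell^9}$. The sum and the difference of two independent Brownian motions are independent. So the two sides of $\Phi$ and the alternating sum are approximated by three independent Brownian motions.

Given all increments except $\eta_{-J},\eta_{J-1},\eta_J$, the vector $D_J$ has bounded density, since the map from these three variables has constant Jacobian. So we may discard the event that the coupling fails. We may also discard the event that one of the two motions approximating $\Phi$ exceeds $\beta$, on which $(1+G)^{-1}\le e^{-\ell^9}$. If both stay below $\beta$, the first stretch contributes at most $2\beta$ to $\log(1+G)$. If both stay below $-\beta$, it contributes at most $e^{-\ell^9}$ to $G$.

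Since $\varrho$ is bounded with exponential tails, we may assume that the partial sums in the last stretch are at most $\ell^C\sqrt b$. As $D'$ is deep, the last stretch then makes up a fraction at most $e^{-b/2}$ of $1+G$. Removing it from $G$ shifts $\eta_{\pm J}$ by $O(e^{-b/2})$ in opposite directions. This leaves the alternating sum unchanged, and is harmless because $\log\varrho$ is Lipschitz.

Now apply the local limit theorem with Cram\'er's correction \cite{Pet} to the four sums of odd and even increments in the last stretch. In the range $\ell^C\sqrt b$, their joint density is Gaussian up to a factor $1+O(\ell^{C'}b^{-1/2})$. Shifting its argument by a power of $\ell$ changes it by a factor of the same form, which absorbs both the coupling error and $\log(1+G)$. Finally, a Brownian path that ends at a deep point is extremely unlikely to reach $-\beta$ during the last stretch, so we may impose the killing there too. This proves \eqref{E:brownian}.

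It remains to expand \eqref{E:brownian}. By regularity, $|y_\iota y_\iota'|/N$ and $|aa'|/N$ are $O(\ell^6\sqrt{j/J})=o(1)$. Since $\sinh u=u(1+O(u^2))$, the factors $k_N$ have no correction of order $\sqrt{j/J}$. On the other hand,
\[
\gamma_{2N}(a'-a)=\gamma_{2N}(a')\big(1+aa'/(2\varsigma^2N)+O(\ell^Cj/J)\big).
\]
The shift by $\beta'$ changes $|y'_\iota|$ by a factor $1+O(\beta/b)$, and $(\beta'-y_\iota)^+=-y_\iota+O(\beta)$. Since $j^{-1/8}\le j/J$, we obtain the lemma with
\[
\Gamma(D')=\gamma_{2N}(a')\prod_\iota\frac{2\gamma_N(y'_\iota)|y'_\iota|}{\varsigma^2N}\ge e^{-\ell^7}.
\]
This lower bound absorbs the additive error in \eqref{E:brownian}.
\end{proof}

\begin{lemma}\label{L:step}
Let $\max(m,n^\ep)\le j\le J\le\min(j^{9/8},n^2)$ and $\theta\ge n^{-3}$. If $F$ is $\theta$-flat at scale $j$, then it is $\ell^C\theta j/J$-flat at scale $J$.
\end{lemma}

\begin{proof}
We may assume that $J/j$ exceeds a large power of $\ell$, since otherwise the claim follows by taking conditional expectations. Let $\mathcal R$ be the set of regular data at scale $j$ with $|\varphi_j-c_j|\le\theta$. The function $\varphi_j$, the set $\mathcal R$ and the law of $D_j$ are all invariant under $(y_-,y_+,a)\mapsto(y_+,y_-,-a)$. Hence
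\begin{equation}\label{E:odd}
\E_{\nu_j}[(\varphi_j-c_j)\,y_-y_+a;\mathcal R]=\E_{\nu_j}[y_-y_+a;\mathcal R]=0 .
\end{equation}

Next we show that
\begin{equation}\label{E:denominator}
\E_{\nu_j}[y_-y_+;\mathcal R]\ge j\ell^{-C}.
\end{equation}
Let $\zeta$ be a negative power of $\ell$. If $y_+\ge-\zeta\sqrt j$, then up to a negligible event $V$ stays below $\ell^C$ in the window and ends in $[-\zeta\sqrt j,\ell^C]$ on the right. By \ref{R2} and \eqref{E:norm}, this has $\nu_j$-probability at most $\ell^{C}\zeta$, with $C$ independent of $\zeta$. So for small $\zeta$, both $y_\pm$ are below $-\zeta\sqrt j$ with probability at least $1/2$. Since $y_-y_+\ge-\ell^6\sqrt j$ on $\mathcal R$, \eqref{E:denominator} follows.

Now let $w\in[J/2,J]$ be even, and use \eqref{E:recursion} with $w$ in place of $J$. W.o.p.\ under $\nu_w$, the conditional probability of $\{D_j\notin\mathcal R\}$ given $D_w$ is negligible, so we may restrict both expectations to $\mathcal R$. By Lemma \ref{L:kernel}, \eqref{E:odd} and \eqref{E:denominator}, w.o.p.\ on the event that $D_w$ is deep,
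\begin{equation}\label{E:deep}
\varphi_w(D_w)=c'+O(\ell^C\theta j/J),\qquad c'=c_j+\frac{\E_{\nu_j}[(\varphi_j-c_j)y_-y_+;\mathcal R]}{\E_{\nu_j}[y_-y_+;\mathcal R]}.
\end{equation}
The constant $c'$ does not depend on $w$.

Under $\nu_J$, w.o.p.\ some even $w\in[J/2,J]$ has $D_w$ deep. Indeed, if $D_w$ is not deep then one of $V_{\pm(w+1/2)}$ lies in $[-b,\ell^C]$. Under the i.i.d.\ law, every $Cb^2$ steps give a chance of at least $1/2$ that neither does, and $J/b^2\ge\sqrt j$.

As $w$ decreases from $J$, the sequence $\varphi_w(D_w)$ is a $\nu_J$-martingale for the $\sigma$-algebras $\sigma(D_w,(\eta_z)_{w<|z|\le J})$. Stop it at the first deep scale, or at $J/2$. By \eqref{E:deep} and optional stopping, $\varphi_J(D_J)=c'+O(\ell^C\theta j/J)$ w.o.p. Taking expectations gives the same estimate for $c_J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:valley}]
Since $F\prec1$, it is $\ell^C$-flat at every scale. Starting from $\max(m,n^\ep)$, we reach any scale $w\le n^2$ by a number of applications of Lemma \ref{L:step} that is bounded in terms of $\ep$. As $\ep$ is arbitrary, $F$ is $n^{o(1)}m/w$-flat at every scale $m\le w\le n^2$.

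For $w\le w'\le w^2$ we have $c_{w'}=\E_{\nu_{w'}}\varphi_w(D_w)$. Applying the flatness bound with $n=w$ gives $|c_{w'}-c_w|\le mw^{-1+o(1)}$. So $c_w$ converges to a limit $\uu(F)$, and $|c_w-\uu(F)|\le C_\ep mw^{-1+\ep}$ for every $\ep>0$, uniformly in $F$.

Return to the cylinder. The density \eqref{E:palm} is the weight defining $\nu_w$, multiplied by $LT_w/\cZ$. This last factor and the two bridge constraints depend only on $D_w$ and $(\eta_z)_{|z|>w}$. The same is true of the conditional law of the information in $\cH_w$ about the other replicas, and the dual weights are independent of all of these. Hence $\E[F\mid\cH_w]=\varphi_w(D_w)$. By \ref{R1}, the law of $D_w$ on the cylinder is at most $CL$ times its law under $\nu_w$, and the proposition follows.
\end{proof}

\section{Positivity of the variances}\label{S:positive}

We work on the cylinder, without conditioning. Let $\Theta(t,x)$ be the vector of differences $h_u(y)-h_t(x)$ over the sites $(u,y)\ne(t,x)$ with $t-3\le u\le t$ and $|y-x|\le5$. It determines $\omega(t-1,x\pm1)$.

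\begin{lemma}\label{L:tight}
There is a compact set $\cK$ of such vectors, on which $\omega(t-1,x-1)\ne\omega(t-1,x+1)$, such that $\P[\Theta(t,X^1_t)\in\cK]\ge0.9$ for all large $n$ and $3\le t\le n-2$.
\end{lemma}

\begin{proof}
For a reflection-invariant Borel set $\cK$, the conditional probability of $\{\Theta(t,X^1_t)\in\cK\}$ given $\eta$ is admissible of range $10$. By Proposition \ref{P:valley}, $\P[\Theta(t,X^1_t)\in\cK]$ converges as $n\to\infty$, uniformly in $\cK$. It therefore suffices to choose $\cK$ with probability $0.95$ for one large $n$. This is possible because $\Theta(t,X^1_t)$ has a density.
\end{proof}

\begin{prop}
We have $\tau>0$ and $\sigma>0$.
\end{prop}

\begin{proof}
\textbf{The thermal variance.} Let $J=[1,n/2]$. By Proposition \ref{P:clt},
\[
\E\Var_{\cQ}(Y^1_J)=\tfrac12\E(Y^1_J-Y^2_J)^2=\tau^2|J|+o(n).
\]
Under $\cQ$, the positions at odd times are independent given those at even times. If $t$ is even and $X^1_{t-2}=X^1_t=x$, then the path chooses between the two weights $\omega(t-1,x\pm1)$. When $\Theta(t,x)\in\cK$, the variance of this choice is bounded below. So is the probability that the backward chain from $(t,x)$ visits $(t-2,x)$. By Lemma \ref{L:tight}, $\E\Var_{\cQ}(Y^1_J)\ge cn$, and so $\tau>0$.

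\smallskip
\textbf{The disorder variance.} The entropy of $\cQ$ is
\[
S=\log\cZ-\langle h_0(\pi_0)+g_n(\pi_n)\rangle-\langle H\rangle .
\]
By Lemma \ref{L:local} and \ref{R1}, $S+\langle H\rangle-\pp n\prec\sqrt L$. If $\sigma=0$, then $\E\langle Y^1_J\rangle^2=\E Y^1_JY^2_J=O(n^{1-\delta})$. By time reversal the same holds for the second half of the path, so $\Var S=O(n^{1-\delta})$. We will contradict this by showing that $\Var S\ge n\ell^{-C}$.

Regard $S$ as a function of the field $h$ and of $g_n$. Fix a site $\mathsf v=(t,x)$ with $3\le t\le n-3$, and vary $y=h_t(x)$ with all other values held fixed. The only transition probabilities of the backward chain that change are those from $(t+1,x\pm1)$. These sites step to $\mathsf v$ with probabilities
\[
p_\pm(y)=\frac{e^y}{e^y+e^{h_t(x\pm2)}} .
\]
The masses $\mu_\pm=\cQ(\pi_{t+1}=x\pm1)$ do not depend on $y$. Let $\mathcal V_{\mathsf v}$ be the three-dimensional space of functions of $y$ spanned by $1$, $p_+$ and $p_+(1-p_-)$. It contains $p_-$, so every one-site probability $\cQ(\pi_u=z)$ lies in $\mathcal V_{\mathsf v}$. With $\mathsf b(p)=-p\log p-(1-p)\log(1-p)$, the chain rule for entropy gives
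\begin{equation}\label{E:entropy}
S\in\mu_+\mathsf b(p_+)+\mu_-\mathsf b(p_-)+\mathcal V_{\mathsf v}.
\end{equation}

The conditional law of $y$ has a positive density, which depends continuously on the values of $h$ at the six sites $(t\pm1,x\pm1)$ and $(t,x\pm2)$, and on nothing else. In $L^2$ of this law, let $\mathsf b_\pm$ be the projection of $\mathsf b(p_\pm)$ onto $\mathcal V_{\mathsf v}^\perp$. Put $\xi_{\mathsf v}=\mu_+\mathsf b_++\mu_-\mathsf b_-$. Then $\E\xi_{\mathsf v}=0$, and $\E[S\xi_{\mathsf v}]=\E\xi_{\mathsf v}^2$ by \eqref{E:entropy}.

Suppose that $\mathsf v'\neq\mathsf v$ is not later than $\mathsf v$, and that $\mathsf v-\mathsf v'\in4\Z^2$. Then $\xi_{\mathsf v'}$ depends on $y$ only through two one-site probabilities, and it does so linearly. So it lies in $\mathcal V_{\mathsf v}$, and $\E[\xi_{\mathsf v}\xi_{\mathsf v'}]=0$. Bessel's inequality on each of the eight classes of sites modulo $4\Z^2$ gives
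\begin{equation}\label{E:bessel}
\Var S\ge\frac18\sum_{\mathsf v}\E\xi_{\mathsf v}^2 .
\end{equation}

As $y\to-\infty$, every element of $\mathcal V_{\mathsf v}$ is a constant plus $O(e^y)$, whereas $\mathsf b(p_\pm)$ is of order $|y|e^y$. So no convex combination of $\mathsf b(p_+)$ and $\mathsf b(p_-)$ lies in $\mathcal V_{\mathsf v}$. By compactness, the conditional mean of $\xi_{\mathsf v}^2$ is at least $c\mu_-^2$ whenever $\Theta(t+1,x-1)\in\cK$. Writing $\mu(z)=\cQ(\pi_{t+1}=z)$, we get
\begin{equation}\label{E:row}
\sum_x\E\xi_{(t,x)}^2\ge c\,\E\big[\mu(X^1_{t+1});\ \Theta(t+1,X^1_{t+1})\in\cK\big].
\end{equation}

Let $w$ be a large power of $\ell$, and let $\mathcal A$ be the set of sites $z$ such that $[z-w,z+w]$ has $\mu$-mass at least $1/2$. Then $|\mathcal A|\le Cw$, and Lemma \ref{L:twin} shows that $X^1_{t+1}\in\mathcal A$ with probability at least $0.9$. The sites of $\mathcal A$ with mass below $1/(10Cw)$ have total mass at most $0.1$. So $\mu(X^1_{t+1})\ge1/(10Cw)$ with probability at least $0.8$. By Lemma \ref{L:tight}, the right side of \eqref{E:row} is at least $\ell^{-C}$. Summing over $t$ in \eqref{E:bessel} gives $\Var S\ge n\ell^{-C}$, as required.
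\end{proof}

\end{document}
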